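# Ground states of fractional Schrödinger equations from one gradient step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secchi proved that the mountain-pass level $c$ of $(-\Delta)^su+V(x)u=f(x,u)$ in $\mathbb R^N$ is a critical value whenever it lies below the level $c_\infty$ of the problem at infinity. We prove this by direct minimization, using two explicit inequalities on the Nehari set. The first bounds the gradient by the excess energy, and the second bounds $c_\infty$ by scaling. The proof uses no Ekeland principle, deformation or minimax theorem, Lagrange multiplier, or vanishing or splitting lemma. It needs only continuity of $f$ and weak monotonicity, and it gives compactness of every minimizing sequence.

## 1. Introduction

### The theorem

Let $0<s<1$. Let $V:\mathbb R^N\to\mathbb R$ be measurable and locally bounded, with $V\ge V_0>0$. Let $f:\mathbb R^N\times\mathbb R\to\mathbb R$ be continuous, put $F(x,a)=\int_0^af(x,b)\,db$, and assume:

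- **(F1)** $|f(x,a)|\le C(|a|+|a|^p)$, where $p>1$ and $(N-2s)p<N+2s$.
- **(F2)** For some $\mu>2$, we have $0<\mu F(x,a)\le af(x,a)$ for all $x$ and all $a\ne0$.
- **(F3)** The map $t\mapsto t^{-1}af(x,ta)$ is nondecreasing on $(0,\infty)$ for all $x$ and $a$.

Write $[u]^2=\int|\xi|^{2s}|\hat u|^2\,d\xi$. Let $E$ be the Hilbert space of real $u\in H^s(\mathbb R^N)$ with
$$\|u\|^2:=[u]^2+\int Vu^2<\infty .$$
Weak solutions of
$$(-\Delta)^su+V(x)u=f(x,u)\tag{1}$$
are the critical points of the $C^1$ functional
$$J(u)=\tfrac12\|u\|^2-\Phi(u),\qquad \Phi(u)=\int F(x,u).$$
We write $\nabla J$ for its gradient in $E$. The mountain-pass level and the Nehari set are
$$c=\inf_{\gamma\in\Gamma}\max_{[0,1]}J\circ\gamma,\qquad \mathcal N=\{u\in E\setminus\{0\}:J'(u)u=0\},$$
where $\Gamma=\{\gamma\in C([0,1],E):\gamma(0)=0,\ J(\gamma(1))<0\}$.

Given $V_\infty>0$, put
$$Q_\infty(u)=[u]^2+V_\infty\int u^2,\qquad J_\infty=\tfrac12Q_\infty-\Phi .$$
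Define $c_\infty$ in the same way as $c$, with $J_\infty$ in place of $J$. The nonlinearity in $J_\infty$ may still depend on $x$.

**Theorem 1.** *Assume (F1)–(F3) and $\liminf_{|x|\to\infty}V(x)\ge V_\infty$. Then either $c$ is a critical value of $J$, or $c_\infty\le c$.*

*More precisely, $c=\inf_{\mathcal N}J>0$. If $c<c_\infty$, then every sequence $u_n\in\mathcal N$ with $J(u_n)\to c$ has a subsequence converging in $E$ to a critical point of $J$.*

Since $\mathcal N$ contains all nontrivial solutions, this critical point is a ground state.

The first assertion is the main theorem of Secchi [12, Theorem V.2]. He assumes $V,f\in C^1$ and conditions $(f_2)$–$(f_5)$. His $(f_2)$ and $(f_3)$ give (F1) by integration, $(f_4)$ is (F2), and $(f_5)$ implies (F3). So Theorem 1 contains his theorem at full strength. Sections 2 and 3 give the whole proof. Section 4 proves the other existence theorems of [12].

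### Previous proofs

Secchi adapts Rabinowitz's argument [11] for $s=1$. He uses a homeomorphism between $\mathcal N$ and the unit sphere, a localized minimax principle, Lions' vanishing lemma, and a long proof that $c$ depends continuously on $V$.

The simplest alternatives I know come from three general methods.

1. **Reduction to the sphere** (Szulkin and Weth [13, 14]). One shows that $u\mapsto\max_tJ(tu)$ is $C^1$ and applies Ekeland's principle. This needs strict monotonicity in (F3). Under weak monotonicity, de Paiva, Kryszewski and Szulkin [5] use Clarke's generalized gradient, as does Ji [7] for the fractional equation.
2. **Minimax first.** A mountain-pass or linking theorem supplies a Palais–Smale or Cerami sequence, which is then compared with $\mathcal N$. See Tang [15] and, recently, [2].
3. **Minimization first.** One finds a minimizer by a Brezis–Lieb or concentration-compactness splitting. A Lagrange multiplier or deformation argument then shows that it is critical; see [16, Chapter 4] for this step.

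Each method needs a general principle to pass from energy information to the equation. The recent abstract treatment [10] also relies on Ekeland's principle. Several of these works do not assume (F2), whereas we use it, as Secchi does.

### What is new

We replace those tools by two estimates, valid at **every** $u\in\mathcal N$:
$$\frac{\|\nabla J(u)\|^2}{\|u\|^2+\|\nabla J(u)\|^2}\le\frac{J(u)-c}{c},\tag{A}$$
$$c_\infty\le\max\Big\{1,\frac{Q_\infty(u)}{\|u\|^2}\Big\}^{\mu/(\mu-2)}J(u).\tag{B}$$
By (A), every minimizing sequence is already a Palais–Smale sequence. By (B), its weak limit cannot vanish when $c<c_\infty$. We never need uniqueness or continuity of the radial projection onto $\mathcal N$, or continuity of $c$ in $V$.

The ingredients have a history. The scalar inequality (6) below is due to Szulkin and Weth [13]; see also [15]. They apply it in the negative spectral directions of an indefinite problem, to identify a maximum point. We apply it in the direction $-\nabla J(u)$. The resulting step
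$$u\longmapsto u-\nabla J(u)=((-\Delta)^s+V)^{-1}f(\cdot,u),$$
followed by rescaling, is the iteration that Nehari [9] used, together with convexity in $u^2$, for ordinary differential equations with odd nonlinearities. Gradient steps on $\mathcal N$ with a line search also appear in numerical work [3].

The contribution here is the estimate (A), which I have not found in the literature, and the short proof obtained by combining it with (B).

### Standard facts used

Besides elementary Hilbert space and integration theory, Theorem 1 uses only the Sobolev and Rellich theorems [4]. Let $q\ge2$ with $(N-2s)q<2N$. Then $H^s(\mathbb R^N)\subset L^q(\mathbb R^N)$ continuously, and $H^s(K)\subset L^q(K)$ compactly for every cube $K$. In particular, a bounded sequence in $E$ has a subsequence that converges weakly in $E$, in $L^2_{\rm loc}\cap L^{p+1}_{\rm loc}$, and almost everywhere.

## 2. The two estimates

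We first record the usual consequences of the hypotheses. By (F2), $t^{-\mu}F(x,ta)$ is nondecreasing in $t>0$, so
$$F(x,\theta a)\ge\theta^\mu F(x,a)\qquad(\theta\ge1).\tag{2}$$
Hence $J(tu)$ and $J_\infty(tu)$ tend to $-\infty$ as $t\to\infty$, for each $u\neq0$.

By (2) and (F1), $F(x,a)\le C|a|^\mu$ for $|a|\le1$. By (F3), $af(x,a)\le\int_1^2af(x,ta)\,dt\le F(x,2a)$. Using (F1) for $a$ away from zero, we obtain, for every $\delta>0$,
$$F(x,a)\le \delta a^2+C_\delta|a|^{p+1},\qquad af(x,a)\le\delta a^2+C_\delta|a|^{p+1}.\tag{3}$$
The first of these bounds does not use (F3).

Finally, $G(x,a):=\mu^{-1}af(x,a)-F(x,a)$ is nonnegative, and
$$J(u)-\tfrac1\mu J'(u)u=\big(\tfrac12-\tfrac1\mu\big)\|u\|^2+\int G(x,u).\tag{4}$$

**Lemma 2.** *For $u\in\mathcal N$, $\varphi\in E$ and $t\ge0$,*
$$J\big(t(u+\varphi)\big)\le J(u)+t^2\Big(J'(u)\varphi+\tfrac12\|\varphi\|^2\Big).\tag{5}$$

*Proof.* Fix $x$ and omit it from the notation. We claim that for all real $a,b$,
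$$F\big(t(a+b)\big)\ge F(a)+\tfrac12(t^2-1)af(a)+t^2f(a)b.\tag{6}$$
For $a=0$ the right side is zero, so let $a\ne0$. By (F3), the function $h(r)=F(\sqrt r\,a)$ is convex on $[0,\infty)$. Its tangent line at $1$,
$$\ell(r)=F(a)+\tfrac12af(a)(r-1),$$
is increasing. The right side of (6) is $\ell(r)$ with $r=t^2(1+2b/a)$.

- If $r\le0$, then $\ell(r)\le\ell(0)\le h(0)=0\le F(t(a+b))$.
- If $r>0$, then $1+b/a>0$ and $r\le r':=t^2(1+b/a)^2$. Hence $\ell(r)\le\ell(r')\le h(r')=F(t(a+b))$.

This proves (6). Integrate it with $a=u(x)$ and $b=\varphi(x)$, and use $\int f(x,u)u=\|u\|^2$:
$$\Phi\big(t(u+\varphi)\big)\ge\Phi(u)+\tfrac12(t^2-1)\|u\|^2+t^2\int f(x,u)\varphi .$$
Subtracting both sides from $\frac12t^2\|u+\varphi\|^2$ gives (5). ∎

**Lemma 3.** *Every ray $\{tv:t>0\}$ with $v\neq0$ meets $\mathcal N$, and $c=\inf_{\mathcal N}J>0$.*

*Proof.* By (3) and the Sobolev inequality, there is $\rho>0$ such that $J'(u)u>0$ for $0<\|u\|\le\rho$. Thus $\|u\|>\rho$ on $\mathcal N$, and (4) gives $\inf_{\mathcal N}J>0$.

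Let $\gamma\in\Gamma$. By (4), $J'(\gamma(1))\gamma(1)\le\mu J(\gamma(1))<0$, so $\|\gamma(1)\|>\rho$. After the last time at which $\|\gamma\|=\rho$, the path avoids $0$ and the continuous function $J'(\gamma)\gamma$ changes sign. So $\gamma$ meets $\mathcal N$, which gives $c\ge\inf_{\mathcal N}J$.

A long enough initial segment of any ray is a path in $\Gamma$. Hence every ray meets $\mathcal N$. For $u\in\mathcal N$ we also get $c\le\sup_{t\ge0}J(tu)\le J(u)$, by (5) with $\varphi=0$. ∎

**Proof of (A).** Let $u\in\mathcal N$ and $g=\nabla J(u)$. Then $g\perp u$, so $\|u-g\|^2=\|u\|^2+\|g\|^2>0$. Choose $t>0$ with $v=t(u-g)\in\mathcal N$. Since $\Phi\ge0$,
$$c\le J(v)\le\tfrac12t^2\big(\|u\|^2+\|g\|^2\big).$$
Insert this lower bound for $t^2$ into (5), with $\varphi=-g$:
$$c\le J(v)\le J(u)-\tfrac12t^2\|g\|^2\le J(u)-\frac{c\,\|g\|^2}{\|u\|^2+\|g\|^2}.$$
This is (A). ∎

**Proof of (B).** Let $u\in\mathcal N$, and define $\theta\ge1$ by $\theta^{\mu-2}=\max\{1,Q_\infty(u)/\|u\|^2\}$. By (2), and then (5) with $\varphi=0$,
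$$J_\infty(\theta tu)\le\tfrac12\theta^\mu t^2\|u\|^2-\theta^\mu\Phi(tu)=\theta^\mu J(tu)\le\theta^\mu J(u)\qquad(t\ge0).$$
A long enough initial segment of this ray is an admissible path for $c_\infty$. Hence $c_\infty\le\theta^\mu J(u)$. ∎

## 3. Proof of Theorem 1

Let $u_n\in\mathcal N$ with $J(u_n)\to c$. Such sequences exist by Lemma 3. By (4) the sequence is bounded, and $\|u_n\|^2\ge2J(u_n)\ge 2c$. By (A), $\nabla J(u_n)\to0$. Pass to a subsequence that converges to some $u$ weakly in $E$, in $L^2_{\rm loc}$, and almost everywhere.

**Case 1: $u=0$.** Given $\delta>0$, choose $R$ such that $V\ge V_\infty-\delta$ for $|x|\ge R$. Then
$$Q_\infty(u_n)-\|u_n\|^2=\int(V_\infty-V)u_n^2\le V_\infty\int_{|x|<R}u_n^2+\frac{\delta}{V_0}\|u_n\|^2 .$$
The integral over the ball tends to zero and $\delta$ is arbitrary. Therefore $\limsup Q_\infty(u_n)/\|u_n\|^2\le1$, and (B) gives $c_\infty\le c$.

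**Case 2: $u\ne0$.** Fix $\varphi\in E$. By (F1) and Hölder's inequality, for every measurable set $S$,
$$\int_S|f(x,u_n)\varphi|\le C\big(\|\varphi\|_{L^2(S)}+\|\varphi\|_{L^{p+1}(S)}\big),$$
with $C$ independent of $n$ and $S$. Vitali's theorem gives $\int f(x,u_n)\varphi\to\int f(x,u)\varphi$. Hence $J'(u)\varphi=\lim J'(u_n)\varphi=0$.

So $u$ is a nonzero critical point. In particular $u\in\mathcal N$ and $J(u)\ge c$. By (4) and Fatou's lemma,
$$\big(\tfrac12-\tfrac1\mu\big)\limsup\|u_n\|^2\le c-\int G(x,u)\le J(u)-\int G(x,u)=\big(\tfrac12-\tfrac1\mu\big)\|u\|^2 .$$
Together with weak convergence, this gives $u_n\to u$ in $E$. Hence $J(u)=c$. ∎

## 4. The other existence theorems of [12]

### Potential wells and the semiclassical equation

Secchi deduces two results from his main theorem [12, Theorems V.4 and V.5]. He takes a ground state of the limit equation from Felmer, Quaas and Tan [6], and for the second result he also uses cut-off and commutator estimates. We need none of these.

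**Corollary 4.** *In addition to the hypotheses of Theorem 1, let $f$ be independent of $x$.*

1. *If $V\le V_\infty$, then $c$ is a critical value of $J$.*
2. *If $V$ is continuous at $0$ and $V(0)<V_\infty$, then $(-\Delta)^su+V(\varepsilon x)u=f(u)$ has a ground state for all small $\varepsilon>0$.*

*Proof.* Let $d>0$ be the mountain-pass level of $J_\infty$ on the whole of $H^s(\mathbb R^N)$. Paths in $E$ are paths in $H^s$, so $d\le c_\infty$, with equality if $V$ is bounded. We first find $w\in H^s\setminus\{0\}$ with
$$\max_{t\ge0}J_\infty(tw)=d.\tag{7}$$

For this purpose take $V\equiv V_\infty$. We use the classical decomposition into cubes, as in [8]. For $u\in\mathcal N$ and $k\in\mathbb Z^N$, let $b_k$ be the $L^{p+1}$ norm of $u$ on $K_k=k+(0,1)^N$. The quantity $[u]^2$ is a constant multiple of $\iint|u(x)-u(y)|^2|x-y|^{-N-2s}\,dx\,dy$ (see [4]), so $\sum_k\|u\|^2_{H^s(K_k)}\le C\|u\|^2$. The Sobolev inequality on each cube, the identity $\|u\|^2=\int f(u)u$, and (3) with $\delta=V_\infty/2$ give
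$$\sum_kb_k^2\le C_1\|u\|^2\le C_2\sum_kb_k^{p+1}\le C_2\big(\max_kb_k\big)^{p-1}\sum_kb_k^2 .$$
Thus $\max_kb_k\ge C_2^{-1/(p-1)}$.

Translate each term of a minimizing sequence so that this maximum occurs at $k=0$. By Rellich's theorem, any weak limit is nonzero. Case 2 of Section 3 then gives a minimizer $w$, and (7) follows from (5) with $\varphi=0$.

We now return to the given potential $V$.

*Part 1.* Here $E=H^s$ and $c_\infty=d$. If $c<d$, apply Theorem 1. Otherwise choose $t>0$ with $tw\in\mathcal N$. Then
$$c\le J(tw)\le J_\infty(tw)\le d\le c .$$
So $J(tw)=c$, and (A) gives $\nabla J(tw)=0$.

*Part 2.* For $\varepsilon\ge0$, let $J_\varepsilon$ be the functional with potential $V(\varepsilon x)$. We have $J_0(tw)<J_\infty(tw)\le d$ for $t>0$, and $J_0(0)=0<d$. Hence, for a large fixed $T$,
$$J_0(Tw)<0,\qquad\max_{0\le t\le T}J_0(tw)<d .$$
By continuity, both inequalities persist when $w$ is replaced by a function $\psi\in C_c^\infty$ close to $w$ in $H^s$. They then persist when $J_0$ is replaced by $J_\varepsilon$ with $\varepsilon$ small, because $V(\varepsilon x)\to V(0)$ uniformly on the support of $\psi$.

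The path $t\mapsto tT\psi$ shows that the mountain-pass level of $J_\varepsilon$ is less than $d$, and hence less than its level at infinity. Theorem 1 applies to the potential $V(\varepsilon\,\cdot)$. ∎

### Coercive potentials without monotonicity

The remaining result, [12, Theorem III.1], does not assume (F3) and does not involve the Nehari set. I include the standard proof for completeness and claim no novelty for it. It is the only place where a minimax theorem is used, and nothing above depends on it.

**Proposition 5.** *Assume (F1), (F2) and $V(x)\to\infty$ as $|x|\to\infty$. Then (1) has a nontrivial weak solution.*

*Proof.* The mountain-pass theorem [1] gives a critical value at least $\alpha$ for a $C^1$ functional $J$ with $J(0)=0$, provided that:

- $J\ge\alpha>0$ on some sphere centred at $0$;
- $J<0$ at some point outside that sphere;
- every sequence with $J(u_n)$ bounded and $J'(u_n)\to0$ has a convergent subsequence.

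The first two conditions follow from the first bound in (3) and from (2).

A sequence as in the third condition is bounded by (4), so we may assume $u_n\rightharpoonup u$. Since
$$\int_{|x|\ge R}v^2\le\frac{\|v\|^2}{\inf_{|x|\ge R}V}\qquad(v\in E),$$
Rellich's theorem gives $u_n\to u$ in $L^2$. Interpolation gives convergence in $L^{p+1}$. By (F1) and Hölder's inequality,
$$\|u_n-u\|^2=\big(J'(u_n)-J'(u)\big)(u_n-u)+\int\big(f(x,u_n)-f(x,u)\big)(u_n-u)\longrightarrow0 .$$
This verifies the third condition. ∎

## References

1. A. Ambrosetti, P. H. Rabinowitz, Dual variational methods in critical point theory and applications, *J. Funct. Anal.* 14 (1973), 349–381.
2. B. Bieganowski, A. Konysz, S. Secchi, Nonlinear Schrödinger equations with a critical, inverse-square potential, arXiv:2602.16524.
3. Z. Chen, W. Liu, Z. Xie, W. Yi, Nehari manifold optimization and its application for finding unstable solutions of semilinear elliptic PDEs, arXiv:2404.09892.
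4. E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, *Bull. Sci. Math.* 136 (2012), 521–573.
5. F. O. de Paiva, W. Kryszewski, A. Szulkin, Generalized Nehari manifold and semilinear Schrödinger equation with weak monotonicity condition on the nonlinear term, *Proc. Amer. Math. Soc.* 145 (2017), 4783–4794.
6. P. Felmer, A. Quaas, J. Tan, Positive solutions of the nonlinear Schrödinger equation with the fractional Laplacian, *Proc. Roy. Soc. Edinburgh Sect. A* 142 (2012), 1237–1262.
7. C. Ji, Ground state solutions of fractional Schrödinger equations with potentials and weak monotonicity condition on the nonlinear term, arXiv:1706.02497.
8. P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984), 223–283.
9. Z. Nehari, On a class of nonlinear second-order differential equations, *Trans. Amer. Math. Soc.* 95 (1960), 101–123.
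10. D. S. Pereira, J. R. Santos Júnior, J. F. F. Silva, A new minimax theorem for a class of $C^1$-functionals, arXiv:2610.31262.
11. P. H. Rabinowitz, On a class of nonlinear Schrödinger equations, *Z. Angew. Math. Phys.* 43 (1992), 270–291.
12. S. Secchi, Ground state solutions for nonlinear fractional Schrödinger equations in $\mathbb R^N$, *J. Math. Phys.* 54 (2013), 031501; arXiv:1208.2545. Theorem numbers refer to the arXiv version.
13. A. Szulkin, T. Weth, Ground state solutions for some indefinite variational problems, *J. Funct. Anal.* 257 (2009), 3802–3822.
14. A. Szulkin, T. Weth, The method of Nehari manifold, in *Handbook of Nonconvex Analysis and Applications*, International Press, 2010, 597–632.
15. X. Tang, Non-Nehari manifold method for asymptotically periodic Schrödinger equation, arXiv:1405.2607.
16. M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
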